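\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ztil}{\tilde z}
\newcommand{\pitil}{\tilde\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\seeapp}{\noindent\textit{Proof:} See Appendix~\ref{sec:proofs}. \qed\medskip}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{\textbf{When Can Habit Formation Be Tested?\\ Dynamic Hedonic Valuation with an Unknown Discount Factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}
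\maketitle

\begin{abstract}
\noindent Valuing a habit-forming attribute presumes that purchases are dynamically rational. Auer (2026) characterises such purchases by inequalities in unknown shadow prices and an unknown discount factor. I determine how far these unknowns can be eliminated. The shadow prices always can. If no habit stock recurs, so can the discount factor: the dynamic inequalities are redundant, and the model is equivalent to cost minimisation within each period. One recurrence makes the test NP-complete, even with a single good. So does any fixed lower bound on the discount factor strictly between zero and one. The possible identified sets of discount factors are exactly the finite unions of intervals, and they can have exponentially many components.
\end{abstract}

\section{Introduction}

A tax on sugar or nicotine changes what people consume today and, if the attribute is habit forming, what they want tomorrow. An analyst who values the attribute from purchase data therefore needs a dynamic model, and should know what it would take for the data to reject that model.

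\citet[Theorem~2.1]{auer} gives a nonparametric answer. Purchases are optimal for a consumer with one-period habits over characteristics exactly when some shadow prices and some discount factor satisfy two sets of conditions. The structural conditions tie shadow prices to market prices. The behavioural conditions tie shadow prices at different dates to one another. The system is linear once the discount factor is fixed, and it is implemented on a grid of discount factors. Failure on a grid does not establish that the system has no solution, however, and the theorem does not say how much the behavioural conditions add to the structural ones.

In Afriat's theorem the unknowns can be removed altogether, leaving an easily checked condition on observables. This paper asks whether the same can be done for habits. I give such a condition for all data in which no habit stock recurs, and I show that none exists in general unless $\mathrm{P}=\mathrm{NP}$.

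The first contribution strengthens the characterisation. At a given discount factor, the data are rationalisable if and only if no plan obtained by averaging the observed bundles across dates is cheaper. When the discount factor is free and no habit stock recurs, much more is true. The behavioural conditions can be deleted from the theorem, and the model holds if and only if each purchase is a cheapest way to obtain its own characteristics. Concavity, stationarity, exponential discounting and the one-period memory then have no testable content, even jointly.

The second contribution shows that this simplification stops where its hypotheses stop. If just two observed stocks coincide, deciding rationalisability is NP-complete. If all stocks differ but the discount factor must lie in a range such as $[0.95,1]$, it is again NP-complete. Both results hold with one good, bought in every period at a positive price, so they apply to the simplest model of rational addiction.

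The third contribution describes what the data can reveal about patience. A set of discount factors is the identified set of some dataset if and only if it is a finite union of intervals. One good is enough to produce every compact set of this form, and to produce a number of components exponential in the length of the panel.

Section~\ref{sec:model} sets out the model and the four theorems. Section~\ref{sec:cor} draws the consequences for missing prices, continuation values and revealed-preference axioms. Proofs are in the appendix.

\medskip\noindent\textbf{Related work.} The closest paper is \citet{auer}, which combines the characteristics test of \citet{bbc} with the habits test of \citet{crawford}, in the tradition of \citet{afriat} and \citet{browning}. \citet{dv} treat habits with longer memory. Grid search over the discount factor remains in use even without habits \citep{gauthier}. For time-separable utility over a single good, \citet{eis} use linear duality to obtain an axiom free of the discount factor. My elimination of shadow prices uses the same standard tool. The complexity result shows that their elimination of the discount factor has no efficient counterpart once one lag is added.

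The redundancy result adapts an idea from optimal growth. \citet{bm} show that any smooth policy is optimal for a sufficiently impatient planner, and \citet{msa} extend this to Lipschitz policies. The quadratic construction and the threshold $1/L^2$ used below come from that literature, as does the tent map as an extremal case \citep{msb}. What I add is that the construction can absorb an arbitrary observed price path, with corner solutions and a finite horizon.

Hardness of a revealed-preference test is known for other models, such as separable utility \citep{echenique}. \citet{bcll} prove NP-completeness for general linear programmes with one parameter in the matrix, and my proof of membership in NP uses the same certificate as theirs. Their hardness result does not apply here, because a one-good dataset generates only a very special programme. The main step of my proof shows that a single consumption path can nonetheless encode an arbitrary constraint matrix. I combine it with two known devices: forcing binary choices by one non-convex quadratic constraint \citep{pv,matsui}, and projecting the Klee--Minty cube onto a polygon with exponentially many vertices \citep{ghot}.

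\section{Model}
\label{sec:model}

The environment is that of \citet{auer}. At dates $t=1,\ldots,T$ a consumer buys $x_t\in\R^K_+$ at present-value prices $\rho_t\in\R^K_+$. The initial bundle $x_0$ is given. A known $J\times K$ matrix $A$ turns goods into characteristics $z_t=Ax_t$. The last $J_2\ge1$ characteristics are habit forming, and $A^a$ denotes the corresponding rows of $A$. I call $h_t:=A^ax_t$ the \emph{habit stock} and write $\ztil_t:=(z_t,h_{t-1})$. After substituting out the quasilinear outside good, the consumer solves
\begin{equation}
\label{eq:max}
\max_{x_1,\ldots,x_T\ge0}\ \sum_{t=1}^T\beta^{t-1}u(\ztil_t)-\sum_{t=1}^T\rho_t\cdot x_t .
\end{equation}
A \emph{one-good dataset} has $K=J=J_2=1$, $A=1$, and strictly positive prices and quantities.

\subsection{Consistency}

\begin{definition}[\textbf{Identified set}]
The \emph{identified set} $\B$ consists of those $\beta\in(0,1]$ for which the observed purchases solve \eqref{eq:max} for some concave $u:\R^{J+J_2}\to\R$. The data are \emph{consistent} if $\B\neq\emptyset$.\footnote{Auer also asks that $u$ be locally non-satiated. I omit this, since the outside good already makes preferences non-satiated and condition (B) below, which is what is tested, does not mention it. The equivalences in Theorem~\ref{thm:markov} hold with it as well, by Corollary~\ref{cor:sign}. The felicity functions constructed for Theorems~\ref{thm:np} and~\ref{thm:sets} are strictly increasing in some argument.}
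\end{definition}

\subsection{Eliminating the shadow prices}

A consumer with concave utility does not mind having her bundles averaged across dates, provided each bundle keeps its discounted weight. With habits, the averaged bundles must also fit together into a feasible plan.

\begin{definition}[\textbf{Smoothing}]
A plan $\hat x_1,\ldots,\hat x_T\ge0$, with $\hat x_0=x_0$, is a \emph{$\beta$-smoothing} of the data if there is a nonnegative $T\times T$ matrix $\Pi$ with unit row sums such that
\[
(A\hat x_t,A^a\hat x_{t-1})=\sum_s\Pi_{ts}\ztil_s\quad\text{for all }t,
\qquad
\sum_t\beta^{t-1}\Pi_{ts}=\beta^{s-1}\quad\text{for all }s.
\]
\end{definition}

\begin{mdframed}
\begin{theorem}
\label{thm:dual}
For each $\beta\in(0,1]$, conditions (A), (B) and (C) are equivalent.
\begin{itemize}
\item[(A)] $\beta\in\B$.
\item[(B)] There are $\pi^0_t\in\R^J$ and $\pi^1_t\in\R^{J_2}$ such that, with $\pi^1_{T+1}=0$ and $\pitil_t=\beta^{1-t}(\pi^0_t,\pi^1_t)$,
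\begin{align}
&\textstyle\sum_{m=1}^{M}\pitil_{t_m}\cdot(\ztil_{t_{m+1}}-\ztil_{t_m})\ge0&&\text{for every cycle }t_1,\ldots,t_M,t_{M+1}=t_1,\tag{B1}\\
&\rho_t\ge A'\pi^0_t+(A^a)'\pi^1_{t+1}&&\text{for all }t,\tag{B2}\\
&\text{equality holds in row $k$ of (B2)}&&\text{whenever }x^k_t>0.\tag{B3}
\end{align}
\item[(C)] Every $\beta$-smoothing $\hat x$ satisfies $\sum_t\rho_t\cdot\hat x_t\ge\sum_t\rho_t\cdot x_t$.
\end{itemize}
\end{theorem}
\end{mdframed}
\seeapp

The equivalence of (A) and (B) is Auer's theorem. Condition (C) adds that every rejection at a given $\beta$ is explained by one cheaper plan, which all concave felicity functions regard as at least as good.

\paragraph{Example: three periods.} Take one good, with $(x_0,\ldots,x_3)=(1+a,1,2,2)$ and prices $(1,b,1)$, where $0<a\le1$ and $b>a$. The three pairs $(x_{t-1},x_t)$ are the vertices of a triangle. Barycentric coordinates are unique, so a plan is a smoothing exactly when its pairs lie in the triangle and have the same discounted sum as the observed ones. The second requirement says that the plan changes $(x_1,x_2,x_3)$ by $(\eps,-\eps/\beta,0)$. The first can then be met with $\eps\neq0$ exactly when $\beta\ge a$, and it forces $\eps>0$. Expenditure changes by $\eps(1-b/\beta)$, so
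\begin{equation}
\label{eq:example}
\B=(0,1]\setminus[a,b).
\end{equation}
Thus $\B$ need be neither connected nor closed in $(0,1]$. Notice also that every $\beta<a$ is accepted whatever the prices are.

\subsection{Eliminating the discount factor}

The last feature of the example is general. Call the data \emph{Markov} if $h_{s-1}=h_{t-1}$ implies $z_s=z_t$ for all $s,t\in\{1,\ldots,T\}$. This holds whenever no habit stock recurs. For Markov data, let $L\ge0$ be the smallest number such that, in the Euclidean norm,
\[
\|h_s-h_t\|\le L\,\|h_{s-1}-h_{t-1}\|\qquad\text{for all }s,t\in\{1,\ldots,T\}.
\]

\begin{mdframed}
\begin{theorem}
\label{thm:markov}
For Markov data, conditions (A$^*$)--(D$^*$) are equivalent.
\begin{itemize}
\item[(A$^*$)] The data are consistent.
\item[(B$^*$)] Conditions (B2) and (B3) have a solution.
\item[(C$^*$)] For each $t$, the bundle $x_t$ minimises $\rho_t\cdot x$ subject to $Ax=z_t$ and $x\ge0$.
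\item[(D$^*$)] The purchases maximise $U(z_1,\ldots,z_T)-\sum_t\rho_t\cdot x_t$ for some real-valued function $U$.
\end{itemize}
When they hold, $\B$ contains every $\beta\in(0,1]$ with $\beta L^2<1$, and the constant $1$ in this inequality cannot be increased. If in addition $h_{t-1}$ lies outside the convex hull of $h_t,\ldots,h_{T-1}$ for every $t<T$, then $\B=(0,1]$.
\end{theorem}
\end{mdframed}
\seeapp

Condition (C$^*$) involves only observables and is checked by $T$ separate linear programmes. Condition (D$^*$) says that such data cannot distinguish the habit model from arbitrary quasilinear preferences over paths of characteristics. One habit-forming attribute whose recorded level never repeats is enough for this conclusion.

The discount factors that the theorem supplies may be implausibly low, so it does not by itself overturn tests run on $[0.95,1]$, the range Auer reports. Its last sentence does apply to such tests. It covers, for instance, any panel in which $h_0,\ldots,h_{T-1}$ are affinely independent, which can easily happen when the panel is short and many attributes are allowed to be habit forming.

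\subsection{Recurring stocks and patient consumers}

One would like a similarly simple condition when stocks recur, or when low discount factors are ruled out. The next theorem shows that neither extension is possible unless $\mathrm P=\mathrm{NP}$. The inputs are rational numbers written in binary.

\begin{mdframed}
\begin{theorem}
\label{thm:np}
\leavevmode
\begin{itemize}
\item[(i)] Deciding whether the data are consistent is NP-complete. It remains so for one-good datasets in which $x_0,\ldots,x_T$ are distinct apart from one equal pair.
\item[(ii)] Fix a rational $\beta_0\in(0,1)$. Deciding whether $\B$ meets $[\beta_0,1]$ is NP-complete. It remains so for one-good datasets in which $x_0,\ldots,x_T$ are all distinct.
\end{itemize}
\end{theorem}
\end{mdframed}
\seeapp

With one good, both the habit and the unknown discount factor are needed for this result. If $\beta$ is known, the test is a linear programme. If there is no habit, the test only asks that $\beta^{1-t}\rho_t$ be weakly lower at dates when $x_t$ is higher, and each pair of dates places at most one bound on $\beta$.

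\subsection{The identified set of discount factors}

In the following statement an interval may be open, closed, half-open or a single point, and the data may be any real numbers.

\begin{mdframed}
\begin{theorem}
\label{thm:sets}
\leavevmode
\begin{itemize}
\item[(i)] A subset of $(0,1]$ is the identified set of some dataset if and only if it is a finite union of intervals. The dataset can be chosen with $A=I$ and with strictly positive prices and quantities.
\item[(ii)] Every compact set of this form is the identified set of a one-good dataset.
\item[(iii)] Among one-good datasets with at most $T$ periods and distinct pairs $(x_{t-1},x_t)$, the largest number of connected components of $\B$ is $2^{\Theta(T)}$.
\end{itemize}
\end{theorem}
\end{mdframed}
\seeapp

For any fixed finite grid, part (ii) gives a consistent one-good dataset that fails at every grid point. More generally, the outcomes on the grid place no restriction on the outcome at any other discount factor.

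\section{Corollaries}
\label{sec:cor}

\subsection{Missing prices}

Scanner data often record prices only for the goods that were bought. Let $\rho^+_t$ collect those prices, and let $B_t$ collect the corresponding columns of $A$. \citet{auer} uses the requirement that $\rho_t^+$ lie in the column space of $B_t'$ as a necessary screen. For Markov data it is the whole test.

\begin{mdframed}
\begin{corollary}
\label{cor:missing}
Markov data are consistent for some values of the missing prices if and only if $\rho^+_t$ lies in the column space of $B_t'$ for every $t=1,\ldots,T$.
\end{corollary}
\end{mdframed}
\seeapp

\subsection{Continuation values}

The vector $\pi^1_{t+1}$ is the wedge between a characteristic's price and its contemporaneous marginal value. On Markov data, neither its sign nor any bound on its size can be learned without further assumptions.

\begin{mdframed}
\begin{corollary}
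\label{cor:sign}
Let the data be Markov and consistent, and prescribe a sign for each habit-forming characteristic. For every sufficiently small $\beta$, condition (B) has solutions in which all coordinates of $\pi^1_1,\ldots,\pi^1_T$ have the prescribed signs and arbitrarily large absolute values. The felicity function can be taken strictly monotone in each lagged characteristic.
\end{corollary}
\end{mdframed}
\seeapp

\subsection{Revealed-preference axioms}

A failure of static utility maximisation can always be demonstrated by exhibiting one revealed-preference cycle. Theorem~\ref{thm:dual} gives a comparable demonstration at each fixed discount factor. It is unlikely that one exists for the model as a whole.

\begin{mdframed}
\begin{corollary}
\label{cor:axiom}
Unless $\mathrm{NP}=\mathrm{coNP}$, consistency of one-good datasets is not characterised by any axiom whose violations have witnesses of polynomial length that can be checked in polynomial time.
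\end{corollary}
\end{mdframed}
\seeapp

\section{Conclusion}

The empirical content of the dynamic hedonic model depends on two things: whether habit stocks recur, and what the analyst is willing to assume about patience. With no recurrence and no such assumption, the model says only that characteristics are bought at least cost. With one recurrence or a lower bound on the discount factor, testing it is NP-complete. Reported rejections should therefore be read as joint rejections of the model and of the discount factors examined.

Two questions remain. The hardness proof uses numbers with polynomially many digits, and I have not shown that the test is hard when prices and quantities are small integers. The construction of non-compact identified sets uses many goods, and I do not know whether one good always suffices for them.

\appendix
\section{Proofs}
\label{sec:proofs}

For a finite family of points $P_t$ with vectors $g_t$, the \emph{sum} of a cycle is the total of $g_t\cdot(P_s-P_t)$ over its steps $t\to s$. The family is \emph{cyclically monotone} if all cycle sums are nonnegative, and it is enough to check simple cycles. I use the standard fact that this holds if and only if there are numbers $V_t$ with
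\begin{equation}
\label{eq:afriat}
V_s\le V_t+g_t\cdot(P_s-P_t)\qquad\text{for all }s,t
\end{equation}
\citep{afriat,rockafellar}. In that case the \emph{envelope} $u(P)=\min_t\{V_t+g_t\cdot(P-P_t)\}$ is concave and has supergradient $g_t$ at $P_t$. Conversely, supergradients of a concave function are cyclically monotone. I also use the identity
\begin{equation}
\label{eq:square}
\sum_{t\to s}(\bar v-v_t)\cdot(v_s-v_t)=\tfrac12\sum_{t\to s}\|v_s-v_t\|^2,
\end{equation}
which holds along any cycle, for any vectors $v_t$ and $\bar v$.

\pf{Theorem~\ref{thm:dual}}

\step{(B) $\Rightarrow$ (A).} Let $u$ be the envelope of $(\ztil_t,\pitil_t)$. By the supergradient inequality, moving to a plan $\hat x$ raises discounted felicity by at most $\sum_t(A'\pi^0_t+(A^a)'\pi^1_{t+1})\cdot(\hat x_t-x_t)$. By (B2) and (B3), this is at most $\sum_t\rho_t\cdot(\hat x_t-x_t)$.

\step{(A) $\Rightarrow$ (C).} By concavity, a smoothing yields discounted felicity at least $\sum_{t,s}\beta^{t-1}\Pi_{ts}u(\ztil_s)=\sum_s\beta^{s-1}u(\ztil_s)$. Hence it cannot be cheaper.

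\step{(C) $\Rightarrow$ (B).} Suppose (B) fails, and write (B1) in the form \eqref{eq:afriat}. Farkas' lemma gives multipliers $\mu_{ts}\ge0$ for \eqref{eq:afriat} and $d_t\in\R^K$ for (B2)--(B3), with $d^k_t\ge0$ whenever $x^k_t=0$, such that
\[
\sum_s\mu_{ts}=\sum_s\mu_{st},\qquad
\sum_s\mu_{ts}(\ztil_s-\ztil_t)=\beta^{t-1}(Ad_t,A^ad_{t-1}),\qquad
\sum_t\rho_t\cdot d_t<0,
\]
where $d_0=0$. Put $\Pi_{ts}=\eps\beta^{1-t}\mu_{ts}$ for $s\ne t$ and choose the diagonal to give unit row sums. For small $\eps>0$, this matrix makes $x+\eps d$ a cheaper smoothing. \qed

\pf{Theorem~\ref{thm:markov}}

Clearly (A$^*$) implies (D$^*$), which implies (C$^*$). By linear programming duality, (C$^*$) holds if and only if there are $\lambda_t\in\R^J$ with $\rho_t\ge A'\lambda_t$ and with equality for purchased goods. This is (B$^*$), with $\lambda_t=\pi^0_t+(0,\pi^1_{t+1})$.

Given such $\lambda_t$ and any $\beta\in(0,1]$ with $\beta L^2<1$, set
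\begin{equation}
\label{eq:quadratic}
\pi^1_t=\Lambda\beta^{t-1}(h_T-h_{t-1}),\qquad \pi^0_t=\lambda_t-(0,\pi^1_{t+1}).
\end{equation}
The first formula also gives $\pi^1_{T+1}=0$, and (B2)--(B3) hold. Applying \eqref{eq:square} twice shows that the sum in (B1) equals
\begin{equation}
\label{eq:terms}
\sum_{t\to s}\Big\{\tfrac{\Lambda}{2}\big(\|h_{s-1}-h_{t-1}\|^2-\beta\|h_s-h_t\|^2\big)+\beta^{1-t}\lambda_t\cdot(z_s-z_t)\Big\}.
\end{equation}
A term with $h_{s-1}=h_{t-1}$ vanishes, because the data are Markov. Each of the finitely many other possible terms is positive for large $\Lambda$. Hence $\beta\in\B$, and (A$^*$) follows.

\step{The convex hull condition.} Let $\Pi$ be the matrix of a smoothing at any $\beta$. Suppose its first $t-1$ rows are those of the identity. Preservation of the discounted weights then gives $\Pi_{ts}=0$ for $s<t$. The smoothed stock at date $t-1$ is $h_{t-1}$, so $h_{t-1}=\sum_{s\ge t}\Pi_{ts}h_{s-1}$, and the hypothesis forces $\Pi_{tt}=1$. By induction $\Pi=I$, so (C$^*$) implies (C).

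\step{Sharpness.} The one-good path $(x_0,\ldots,x_T)=(2,3,1,1,\ldots,1)$ is Markov, has $L=2$, and satisfies (C$^*$) at any prices. Given $\beta>1/4$, take $T$ so large that $\sigma:=\sum_{t=2}^{T-1}(2\beta)^{t-1}\ge1$. Put $d_0=d_T=0$, $d_1=-1$, and $d_t=2^{t-1}/\sigma$ otherwise. For small $\eps>0$, the consecutive pairs of $x+\eps d$ lie in the triangle with vertices $(2,3)$, $(3,1)$ and $(1,1)$, and they have the same discounted sum as the observed pairs. On this triangle a concave function is at least the affine function that agrees with it at the vertices. So $x+\eps d$ yields at least as much discounted felicity as $x$. It is cheaper if $\rho_1$ is large relative to the other prices, and then $\beta\notin\B$. \qed

\medskip\noindent\textbf{Encoding linear inequalities with one good.}

A \emph{paired system} consists of the following objects. There is a matrix $M$ with $n$ columns and $|M_{rj}|\le1$. Each row $r$ has a nonempty set $E_r$ of columns outside which it vanishes, and every column belongs to some $E_r$. The triples $(r,j,\pm)$ with $j\in E_r$ are called \emph{blocks}. They are numbered $0,\ldots,\nu-1$ in any order, and block $i$ has a weight $c_i>0$. If $(r,j,-)$ and $(r,j,+)$ have numbers $i$ and $i'$, put
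\[
R_{rj}(\theta)=c_i\theta^{i}-c_{i'}\theta^{i'},\qquad R_r(\theta)=\sum_{j\in E_r}R_{rj}(\theta).
\]

\begin{proposition}
\label{prop:embed}
Take a paired system and numbers $\beta_0\in(0,1)$, $\Xi\ge1$ and $\delta\ge0$. There is a one-good dataset with $T=5\nu+23$ that has the following properties, where $\theta=\beta^{-5}$.
\begin{itemize}
\item[(P1)] If $\beta\in[\beta_0,1]$ and $M\xi\le R(\theta)-\delta\mathbf 1$ for some $\xi$ with $\|\xi\|_\infty\le\Xi$, then $\beta\in\B$.
\item[(P2)] If $\beta\in\B$, then $M\xi\le R(\theta)+\delta\mathbf 1$ for some $\xi$.
\end{itemize}
If $\delta>0$, the quantities can be made distinct apart from $x_0=x_{12}$. They can instead be made all distinct, in which case (P2) is asserted only for $\beta\ge\beta_0$. For rational inputs the dataset is computable in polynomial time.
\end{proposition}

\pf{Proposition~\ref{prop:embed}}

Write $\gamma=1/\beta$, $p_t=\gamma^{t-1}\rho_t$ and $P_t=(x_{t-1},x_t)$, with the lag first. Condition (B) asks for cyclically monotone gradients $g_t=(a_t,b_t)$ at the points $P_t$ such that
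\begin{equation}
\label{eq:euler}
b_t+\beta a_{t+1}=p_t\quad(t=1,\ldots,T),\qquad a_{T+1}=0.
\end{equation}
Adding a constant to all quantities changes neither requirement, so I allow negative quantities and translate at the end.

\step{Step 1: the path.} Choose as \emph{labels} the integers $-1,-2,\ldots$, allotting two labels $w_j,w_j'$ to each column $j$ and one label $v_{rj}$ to each pair $(r,j)$ with $j\in E_r$. Block $(r,j,\pm)$ is represented by the four consecutive quantities
\[
w^\pm,\qquad 4j\pm|M_{rj}|,\qquad 4r\pm1,\qquad v^\pm .
\]
Here $(w^-,w^+)$ is $(w_j,w_j')$ if $M_{rj}\ge0$ and $(w_j',w_j)$ otherwise. Also $(v^-,v^+)=(v_{rj},v_{rj^*})$, where $j^*$ follows $j$ in a fixed cyclic order of $E_r$. Block $i$ occupies dates $24+5i,\ldots,27+5i$. At its two middle dates the price is $c_i/(1+|M_{rj}|)$.

Let $N$ be the least integer for which all these quantities lie in $[-N+2,N-2]$. Put $U=N(2,3)$ and $U'=N(5,-4)$. The convex hull of $\pm U,\pm U'$ contains $[-N,N]^2$. The earlier dates carry eight \emph{frame} points,
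\[
(P_1,P_4,P_7,P_{10})=(0,U,U',0),\qquad (P_{13},P_{16},P_{19},P_{22})=(0,-U,-U',0).
\]
The remaining dates, namely $2,5,\ldots,23$ and the dates $28+5i$, are \emph{separators}. The $l$th separator has quantity $-5N-l$ and a price chosen in Step~3. All prices not yet mentioned equal $1$.

Finally, perturb the path by adding $\eps t/T$ to $x_t$ at all block dates and at the frame dates where $x_t=0$. For the version with $x_0=x_{12}$, leave $x_{12}$ unperturbed. If $\delta=0$, take $\eps=0$. Otherwise take $\eps>0$ smaller than every gap between unequal unperturbed quantities, which gives the stated distinctness. Three further upper bounds on $\eps$ appear below.

Consider a block whose second date is $t$. Call $P_t,P_{t+1},P_{t+2}$ its left, middle and right points, and put $F=b_t$ and $D=a_{t+2}$. Equation \eqref{eq:euler} at dates $t$ and $t+1$ says that the middle gradient is
\begin{equation}
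\label{eq:middle}
g_{t+1}=\big(\gamma(p_t-F),\ p_{t+1}-\beta D\big).
\end{equation}
The unperturbed middle points of the blocks $(r,j,\pm)$ are $(4j,4r)\pm(|M_{rj}|,1)$. By \eqref{eq:middle}, the cycle through these two points has sum $2S_{rj}$, where
\begin{equation}
\label{eq:S}
S_{rj}=\gamma^{25}R_{rj}(\theta)-\gamma|M_{rj}|(F^--F^+)-\beta(D^--D^+).
\end{equation}

\step{Step 2: gradients on the unperturbed blocks.} Assume the hypothesis of (P1). Put $C=3T(10N+T)$. All quantities lie in an interval of length $10N+T$. So if all gradient coordinates are bounded by $G\ge1$ in absolute value, every simple cycle has sum at least $1-CG$. This gives the following rule.

\begin{quote}
\emph{Adjoining rule.} Add to a cyclically monotone family some new points that share their $k$th coordinate, this being at least $1$ below the $k$th coordinate of every old point. Give them a common gradient whose $k$th coordinate is at least $CG$, where $G\ge1$ bounds its other coordinate and all old gradients. Then every simple cycle containing both old and new points has sum at least $1$, and the enlarged family is cyclically monotone.
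\end{quote}
Indeed, the large coordinate contributes zero on steps between new points and at least $CG$ on each step from a new point to an old one. A cycle with a constant gradient has sum zero.

Below, $G\ge1$ is a bound on all numbers assigned so far, and it is updated after each operation. Since $\beta\ge\beta_0$ and $\|\xi\|_\infty\le\Xi$, it can always be chosen independently of $\beta$, $\xi$ and $\eps$.

Let $F$ depend only on the first label of the block, with $F_{w_j}=\gamma^{24}\xi_j$ and $F_{w_j'}=0$. Let $D$ depend only on the last label. The terms in $D$ cancel when \eqref{eq:S} is summed over a row, so
\[
\sum_{j\in E_r}S_{rj}=\gamma^{25}\big(R_r(\theta)-(M\xi)_r\big)\ge\delta .
\]
The differences $D_{v_{rj}}-D_{v_{rj^*}}$ can be any numbers with zero total. Set one value of $D$ in each row to zero, and choose the others so that all $S_{rj}$ in the row are equal. Then $S_{rj}\ge\delta/n$.

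Define the middle gradients by \eqref{eq:middle} and put $\Lambda=CG$. Now add $4j\beta\Lambda$ to both values of $F$ in column $j$, and add $4r\gamma\Lambda$ to every value of $D$ in row $r$. This leaves $S_{rj}$ unchanged. It adds $-\Lambda O_t$ to the gradient at each middle point $P_t$, where $O_t=(4j,4r)$ is the centre of its pair. Along a cycle of middle points,
\[
-\sum_{t\to s}O_t\cdot(P_s-P_t)=\sum_{t\to s}\Big\{\tfrac12\|O_s-O_t\|^2+(O_s-O_t)\cdot(P_s-O_s)\Big\}.
\]
Distinct centres are at least $4$ apart and $\|P_s-O_s\|\le\sqrt2$, so each term with $O_s\neq O_t$ exceeds $2$. Every simple cycle of middle points that visits two different pairs therefore has sum at least $1$.

Next adjoin the left points, one label $w$ at a time in decreasing order, with gradient $(CG,F_w)$. Then adjoin the right points, one label $v$ at a time in decreasing order, with gradient $(D_v,CG)$. The adjoining rule applies because labels are distinct negative integers and all other coordinates are positive. At the end, every simple cycle either has a constant gradient, or has sum $2S_{rj}\ge2\delta/n$, or has sum at least $1$.

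\step{Step 3: proof of (P1).} The perturbation changes the sum of a simple cycle by at most $4TG\eps$, and it does not change the sum of a cycle with constant gradient. Require $4TG\eps\le\min\{1,\delta/n\}$. The same gradients are then cyclically monotone at the perturbed points. Give each frame point the gradient of an affine piece of the envelope that is active there. Then add $(2G/\beta_0)(-1,\beta)$ to all gradients. This preserves cycle sums and \eqref{eq:euler} at the middle dates of the blocks, and it makes $a_t<0<b_t$ at all points treated so far.

It remains to treat $P_\tau$ and, if $\tau<T$, $P_{\tau+1}$ for each separator $\tau$. Equation \eqref{eq:euler} at date $\tau-1$ determines $a_\tau$, and at date $\tau+1$ it determines $b_{\tau+1}>0$. Enlarge $G$ to bound these numbers, and take the separators in chronological order. With the current value of $G$, set $\rho_\tau=2C^2G$. If $\tau<T$, adjoin $P_\tau$ with $b_\tau=CG$, and then adjoin $P_{\tau+1}$ with
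\[
a_{\tau+1}=\gamma(p_\tau-b_\tau)\ge C\cdot CG .
\]
If $\tau=T$, adjoin $P_T$ with $b_T=p_T\ge CG$. The rule applies because $x_\tau$ is at least $1$ below every block quantity, frame quantity and earlier separator.

Now \eqref{eq:euler} holds at all dates, which proves (P1). All $b_t$ are positive, so the envelope is strictly increasing in current consumption. The prices do not depend on $\beta$, $\xi$ or $\eps$. Let $\bar\rho$ be the largest of them.

\step{Step 4: a bound for every rationalisation.} Let $\beta\in\B$, let $g_t$ be any solution of (B), and let $u$ be its envelope. For $t=1,\ldots,10$ put
\[
\Gamma_t=(g_{t+12}-g_t)\cdot(P_t-P_{t+12})\ge0,\qquad \omega=\Gamma_4+\Gamma_7 .
\]
Take a supergradient $g_*$ at the origin and let $\psi(P)=u(0)+g_*\cdot P-u(P)$, which is convex and nonnegative. The supergradient inequalities at $\pm U$ give $\psi(U)+\psi(-U)\le\Gamma_4/2$, and likewise $\psi(U')+\psi(-U')\le\Gamma_7/2$. Hence $0\le\psi\le\omega/2$ on $[-N,N]^2$. It follows that any two supergradients of $u$ at points of $\Omega:=[-N+1,N-1]^2$ differ by at most $\omega$ in each coordinate.

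Require $\eps\le\beta_0^6/4$. By \eqref{eq:euler},
\begin{align*}
\beta^6\omega\le\sum_{t=1}^{10}\beta^{t-1}\Gamma_t
&=(a_{13}-a_1)(x_0-x_{12})+\sum_{t=1}^{9}(\gamma^{12}\rho_{t+12}-\rho_t)(x_t-x_{t+12})\\
&\qquad+\beta^9(b_{22}-b_{10})(x_{10}-x_{22})\\
&\le|x_0-x_{12}|\,\omega+C\bar\rho\gamma^{12}+\eps\beta^9\omega .
\end{align*}
If $x_0=x_{12}$ or $\beta\ge\beta_0$, the first and last terms are each at most $\beta^6\omega/4$. In either case,
\begin{equation}
\label{eq:omega}
\omega\le2C\bar\rho\gamma^{18}.
\end{equation}

\step{Step 5: proof of (P2).} Suppose $g$ and $g'$ are supergradients of $u$ at points of $\Omega$ that are within $\eps$ of $P$ and $P'$ in each coordinate. Monotonicity and Step~4 give
\begin{equation}
\label{eq:approx}
(g-g')\cdot(P'-P)\ge-4\eps\omega .
\end{equation}
For each label $w$ of column $j$, let $F_w$ now denote the second coordinate of a supergradient at $(w,4j)$. For each label $v$ of row $r$, let $D_v$ denote the first coordinate of a supergradient at $(4r,v)$. Apply \eqref{eq:approx} to the two middle points of $(r,j,\pm)$, to each left point and the corresponding $(w,4j)$, and to each right point and the corresponding $(4r,v)$. This yields
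\begin{align*}
S_{rj}&\ge-2\eps\omega,\\
|M_{rj}|(F^--F^+)&\ge M_{rj}(F_{w_j}-F_{w_j'})-8\eps\omega,\\
D^--D^+&\ge D_{v_{rj}}-D_{v_{rj^*}}-8\eps\omega .
\end{align*}
Put $\xi_j=\gamma^{-24}(F_{w_j}-F_{w_j'})$. Summing \eqref{eq:S} over $j\in E_r$ and using \eqref{eq:omega} gives
\[
(M\xi)_r\le R_r(\theta)+18n\gamma^{-24}\eps\omega\le R_r(\theta)+36nC\bar\rho\,\eps .
\]
The last requirement on $\eps$ is $36nC\bar\rho\,\eps\le\delta$, and (P2) follows.

The initial bound $G$ has polynomially many digits. It is updated $O(T)$ times, each time by a factor with polynomially many digits. So the separator prices, and then $\eps$, are computable in polynomial time. \qed

\pf{Theorem~\ref{thm:np}}

\step{Membership in NP.} With (B1) written as \eqref{eq:afriat}, condition (B) is a system of linear inequalities in $(V_t,\pitil_t)$ whose coefficients are polynomials in $\beta$ of degree less than $T$. A solvable system has a basic solution. Such a solution is obtained by choosing a nonsingular square submatrix, making its rows tight, and setting the unknowns outside its columns to zero.

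For a fixed choice of rows and columns, Cramer's rule expresses nonsingularity and feasibility as sign conditions on polynomials in $\beta$. These polynomials can be computed in polynomial time by interpolation. Whether sign conditions on univariate rational polynomials have a common solution can be decided in polynomial time by real root isolation \citep[Chapter~10]{bpr}. The choice of rows and columns is therefore a certificate for both problems, as in \citet{bcll}.

\step{An auxiliary system.} Take a 3-SAT formula in $n$ variables. For part (i), set $\beta_0=1/2$. Fix a rational $\alpha\in(0,1]$ with $1+\alpha\le\beta_0^{-5}$, and let $\kappa=1/8$. In the unknowns $\xi_1,\ldots,\xi_n$ and $e=\xi_{n+1}$, define the linear forms
\begin{gather*}
f_k=\xi_k-\kappa\xi_{k+1},\qquad \bar f_k=e-\xi_k-\kappa\xi_{k+1}\qquad(k=1,\ldots,n),\\
X=e+\alpha\xi_1,\qquad Y=e+2\alpha\xi_1+\alpha^2\Big(\kappa^{2n}e+\sum_{k}\kappa^{2k-2}f_k\Big).
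\end{gather*}
Since $f_k\bar f_k=ef_k-\xi_k^2+\kappa^2\xi_{k+1}^2$, telescoping gives
\begin{equation}
\label{eq:key}
eY-X^2=\alpha^2\sum_k\kappa^{2k-2}f_k\bar f_k .
\end{equation}
Give the $k$th Boolean variable the value $\xi_k$ and its negation the value $e-\xi_k$. Let $\Sigma(\theta)$ be the system
\[
f_k\ge0,\quad\bar f_k\ge0,\quad0\le\xi_k\le e\quad(k=1,\ldots,n),\qquad e\le1,\quad -X\le-\theta,\quad Y\le\theta^2,
\]
together with the requirement that the three values in each clause total at least $3e/4$.

A truth assignment determines a vector $\xi\in[0,1]^{n+1}$ through $e=1$, $f_k=0$ for false variables, and $\bar f_k=0$ for true ones. True literals then have value at least $7/8$, and \eqref{eq:key} gives $Y=X^2$. So a satisfying assignment solves $\Sigma(\theta)$ at $\theta=1+\alpha\xi_1\in[1,1+\alpha]$.

Conversely, let $\delta=10^{-6}\alpha^2\kappa^{2n}$. Suppose that, for some $\theta\in[1,3]$, a vector violates no inequality of $\Sigma(\theta)$ by more than $\delta$. From $1-\delta\le X\le(1+\alpha)e+\delta$ we get $e\ge1/3$. Therefore
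\[
eY-X^2\le(1+\delta)(\theta^2+\delta)-(\theta-\delta)^2=\delta(1+\theta)^2\le16\delta .
\]
Each $f_k$ and $\bar f_k$ lies in $[-\delta,2]$, so $f_k\bar f_k\ge-2\delta$. By \eqref{eq:key}, $\alpha^2\kappa^{2k-2}f_k\bar f_k\le19\delta$ for every $k$, and hence $\min\{f_k,\bar f_k\}\le1/100$. Declare variable $k$ false if $f_k\le1/100$, and true otherwise. Every false literal has value at most $e/8+\delta+1/100$. Three such values total less than $3e/4-\delta$, so every clause contains a true literal.

\step{The reduction.} Write $\Sigma(\theta)$ as $M\xi\le R^0(\theta)$, so that each entry of $R^0$ is $0$, $1$, $-\theta$ or $\theta^2$. Divide $M$ by its largest absolute entry $\Xi$, which only rescales the unknowns. Let $E_r$ be the support of row $r$, and append a zero row whose set $E_r$ is a single column.

Number the blocks as follows. Block $0$ is a minus block of the row $e\le1$. Block $1$ is a plus block of the row $-X\le-\theta$. Block $2$ is a minus block of the row $Y\le\theta^2$. Blocks $3$ and $4$ are the minus and plus blocks of the zero row. The other blocks are numbered arbitrarily.

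Set $c_3=5/2$ and $c_4=1$. With $\eta=\delta/(2\nu3^\nu)$, give every other minus block the weight $\eta$ and every other plus block the weight $\eta^2$, and then add $1$ to $c_0$, $c_1$ and $c_2$. The zero row has right-hand side $\theta^3(5/2-\theta)$. Every other row has at least one minus block, so it satisfies
\[
\eta/2\le R_r(\theta)-R^0_r(\theta)\le\delta/2\qquad\text{for }\theta\in[1,3].
\]

Apply Proposition~\ref{prop:embed} with tolerance $\eta/2$. If the formula is satisfiable, (P1) gives a point of $\B\cap[\beta_0,1]$. If (P2) applies to some $\beta\in\B$, the zero row forces $\theta\le3$. The other rows then solve $\Sigma(\theta)$ to within $\delta$, so the formula is satisfiable. The dataset with $x_0=x_{12}$ proves (i), and the dataset with distinct quantities proves (ii). \qed

\pf{Theorem~\ref{thm:sets}}

\step{Part (i), necessity.} The proof of membership in NP expresses $\B$ as a finite union of sets defined by sign conditions on polynomials in $\beta$. That description is valid for real data too, so $\B$ is a finite union of intervals.

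\step{Part (i), reformulation.} A \emph{scheme} is a stock path $h_0,\ldots,h_T$ together with real numbers $c_{ts}$ for $s\neq t$. Call a $T\times T$ matrix $Q$ \emph{admissible} at $\beta$ if it has nonnegative off-diagonal entries, zero row and column sums, and
\begin{equation}
\label{eq:Q}
\sum_sQ_{ts}h_{s-1}=\beta\sum_sQ_{t-1,s}h_s\qquad(t=1,\ldots,T),
\end{equation}
where $Q_{0s}=0$. Summing \eqref{eq:Q} over $t$ shows that
\begin{equation}
\label{eq:Qend}
\sum_sQ_{Ts}h_s=0 .
\end{equation}
The scheme \emph{excludes} $\beta$ if some admissible $Q$ has $\sum_{s\ne t}\beta^{1-t}Q_{ts}c_{ts}<0$.

Every scheme comes from a dataset with $A=I$. Translate the stocks so that they are positive, and price the habit-forming goods at $1$. Add $T$ non-habit-forming goods, of which good $s$ is bought in quantity $2$ at date $s$ and $1$ otherwise. Then
\[
\rho_t\cdot(x_s-x_t)=\rho^s_t-\rho^t_t+\mathbf 1\cdot(h_s-h_t).
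\]
Taking $\rho^t_t$ large, we can make this equal to $c_{ts}$ for all $s\neq t$ with positive prices. Up to a positive factor, the admissible matrices are the matrices $Q_{ts}=\beta^{t-1}(\Pi-I)_{ts}$ that come from smoothings. By Theorem~\ref{thm:dual}, $\B$ is the set of discount factors that the scheme does not exclude.

The complement in $(0,1]$ of a finite union of intervals is a union of pieces $Z_1,\ldots,Z_m$, each of which is a point or a set $(a,b)\cap(0,1]$ with $0\le a\le b$. Adding empty pieces, assume $m\ge2$. I first exclude one piece, using at most four dates and stocks in $\R^2$, and then combine the pieces.

\step{Excluding an open interval.} Take $T=3$, a constant stock, and
\[
c_{12}=1,\quad c_{23}=-(a+b),\quad c_{31}=ab,\quad c_{32}=a+b,\quad c_{21}=c_{13}=0 .
\]
Equation \eqref{eq:Q} is vacuous, so the admissible matrices correspond to nonnegative combinations of simple cycles. The cycle $1\to2\to3\to1$ has cost $\beta^{-2}(\beta-a)(\beta-b)$, and the other four have nonnegative cost. The excluded set is $(a,b)\cap(0,1]$.

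\step{Excluding a point.} The point $1$ is excluded by the example in \eqref{eq:example} with $a=1$, $b=2$ and $c_{ts}=\rho_t(x_s-x_t)$. For $0<a<1$, take $T=4$, all $c_{ts}=-1$, and
\[
(h_0,\ldots,h_4)=\big((1-a,0),(1,0),(0,0),(0,1),(0,0)\big).
\]
Equation \eqref{eq:Q} reads $Q_{t2}=\beta Q_{t-1,1}-(1-a)Q_{t1}$ and $Q_{t4}=\beta Q_{t-1,3}$. Let $q_s(\zeta)=\sum_tQ_{ts}\zeta^{t-1}$. The polynomials $q_1$ and $q_3$ vanish at $\zeta=1$, and by \eqref{eq:Qend} they have degree at most two. The row sums give $(a+\beta\zeta)q_1+(1+\beta\zeta)q_3=0$. The two linear factors are coprime, so for some $\sigma$ we have $q_1=-\sigma(1-\zeta)(1+\beta\zeta)$ and $q_3=\sigma(1-\zeta)(a+\beta\zeta)$. Thus the solutions of the linear equations are
\[
Q=\sigma\begin{pmatrix}
-1&1-a&a&0\\
1-\beta&a-1-a\beta&\beta-a&a\beta\\
\beta&\beta(a-\beta)&-\beta&\beta(\beta-a)\\
0&\beta^2&0&-\beta^2
\end{pmatrix}.
\]
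A nonzero matrix of this form is admissible exactly when $\sigma>0$ and $\beta=a$. The excluded set is $\{a\}$.

\step{Combining the pieces.} Choose distinct primes $p_1,\ldots,p_m\ge5$ and put $k_i=\prod_{l\ne i}p_l$. Take a scheme with $n_i\le4$ dates and stocks $h^i_0,\ldots,h^i_{n_i}$ whose excluded set is $\{\beta^{k_i}:\beta\in Z_i\}$. Put $\tau_1=0$, $\tau_{i+1}=\tau_i+n_ik_i+1$ and $T=\tau_{m+1}$.

For $0\le l\le n_ik_i$, give date $\tau_i+l$ the planar stock $h^i_{\lceil l/k_i\rceil}$ and the \emph{tag} $(i,l\bmod k_i)$. Give date $T$ the planar stock $0$ and a new tag $*$. The full stock consists of the planar stock and a unit vector indicating the tag. The date $\tau_i+(j-1)k_i+1$ serves as a copy of date $j$ of scheme $i$. Use the costs of scheme $i$ between its copies, and set all other costs to zero.

The \emph{transition} of date $t$ is the ordered pair of tags at $t-1$ and $t$. I claim that an admissible $Q$ has $Q_{ts}=0$ unless $t$ and $s$ have the same transition. Call a transition \emph{usable} at $t$ if it is that of $t$ or of some $s$ with $Q_{ts}>0$. For a tag other than that of date $t-1$, the corresponding coordinate of \eqref{eq:Q} involves only off-diagonal entries, which are nonnegative. So for $t\ge2$ the tags that begin transitions usable at $t$ are exactly those that end transitions usable at $t-1$. For the same reason, all transitions usable at date $1$ begin at $(1,0)$.

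No transition begins at $*$, so $Q_{tT}=0$ for $t<T$. The zero sums then force row $T$ to vanish. Consequently, every transition usable at $t$ is step $t$ of a walk of length $T$ from $(1,0)$ to $*$ along observed transitions. Such a walk makes some number $n_i'\ge0$ of circuits of the $i$th cycle of tags, and $\sum_in_i'k_i=\sum_in_ik_i$. Reducing modulo $p_i$ gives $n_i'\equiv n_i$. Since $n_i<p_i$, we have $n_i'\ge n_i$ for all $i$, and hence $n_i'=n_i$. The walk is therefore the observed one, which proves the claim.

It follows that $Q$ splits into matrices $Q^{i,l}$, for $1\le l\le k_i$, on the dates $\tau_i+(j-1)k_i+l$ with $1\le j\le n_i$. The tag coordinates of \eqref{eq:Q} then hold automatically. Put $d^{\,l}_j=\sum_{j'}Q^{i,l}_{jj'}h^i_{j'}$ and $d^{\,l}_0=0$. The planar coordinates of \eqref{eq:Q} say that
\[
d^{\,l}_j=\beta d^{\,l-1}_j\quad(l\ge2),\qquad \sum_{j'}Q^{i,1}_{jj'}h^i_{j'-1}=\beta d^{\,k_i}_{j-1},\qquad d^{\,k_i}_{n_i}=0 .
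\]
Hence $Q^{i,1}$ is admissible for scheme $i$ at $\beta^{k_i}$. Conversely, any such matrices extend to an admissible $Q$ by $Q^{i,l}=\beta^{l-1}Q^{i,1}$, the last equation following from \eqref{eq:Qend}. The cost of $Q$ is the sum over $i$ of $\beta^{-\tau_i}$ times the cost of $Q^{i,1}$ at $\beta^{k_i}$. So the combined scheme excludes exactly $Z_1\cup\cdots\cup Z_m$.

\step{Part (ii).} The map $\theta=\beta^{-5}$ sends the given compact set to a disjoint union of intervals $[\theta_l,\theta_l']\subset[1,\infty)$, $l=1,\ldots,k$. This union is the set of $\theta\ge1$ at which
\[
R(\theta)=(\tfrac12-\theta)\prod_{l=1}^k(\theta-\theta_l)(\theta-\theta_l')
\]
is nonnegative. All roots of $R$ are positive, so its $2k+2$ coefficients are nonzero and alternate in sign. Thus $R$ is the right-hand side of a paired system with one zero row and $k+1$ columns. Apply Proposition~\ref{prop:embed} with $\delta=0$ and with $\beta_0$ below every point of the set.

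\step{Part (iii), lower bound.} Use the reduction for Theorem~\ref{thm:np}(i) with $n$ variables and no clauses. Then $T=O(n)$, whatever the value of $\delta>0$, and the pairs $P_t$ are distinct. An exact solution of $\Sigma(\theta)$ with $\theta\ge1$ has $e>0$ and, by \eqref{eq:key},
\[
\theta^2\le X^2\le eY\le e\theta^2\le\theta^2 .
\]
So $e=1$, $X=\theta$ and every $f_k\bar f_k=0$. The exact solutions are therefore those given by the $2^n$ truth assignments. They have different values of $\theta$, since $\xi_k$ determines the truth value of variable $k$ and then $\xi_{k+1}$. By (P1), all these values correspond to points of $\B$.

The pairs $(\theta,\xi)$ with $\theta\in[1,3]$ that solve $\Sigma(\theta)$ to within $\delta$ form compact sets, which decrease to the set of exact solutions as $\delta\downarrow0$. For small $\delta$, (P2) therefore excludes the midpoint between any two consecutive values of $\theta$. So $\B$ has at least $2^n$ components.

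\step{Part (iii), upper bound.} Suppose the distinct points $P_t$ are not collinear. Then \eqref{eq:afriat} holds if and only if some triangulation with vertex set $\{P_t\}$ has two properties: the piecewise affine interpolant of the $V_t$ is concave across each interior edge, and \eqref{eq:afriat} holds for adjacent vertices. For necessity, triangulate the faces of the upper convex hull of the points $(P_t,V_t)$, all of which lie on that hull. For sufficiency, the interpolant is concave and $g_t$ supports it near $P_t$, hence on its whole domain.

A set of $T$ points in the plane has $2^{O(T)}$ triangulations \citep{acns}. Together with \eqref{eq:euler}, each gives a linear system with $O(T)$ rows and columns, and so with $2^{O(T)}$ square submatrices. As in the proof of membership in NP, each submatrix contributes polynomially many intervals to $\B$. If the points are collinear, it suffices to impose \eqref{eq:afriat} for neighbours on the line, and the same count applies. \qed

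\pf{Corollary~\ref{cor:missing}}

Necessity follows from (B3). If $\rho^+_t=B_t'\lambda_t$, set each missing price to $\max\{1,(A'\lambda_t)_k\}$. Then (B$^*$) holds. \qed

\pf{Corollary~\ref{cor:sign}}

Choose $\bar h$ so that every $\bar h-h_{t-1}$ has the prescribed strict signs. Replace $h_T$ by $\bar h$ in \eqref{eq:quadratic} for $t\le T$, keeping $\pi^1_{T+1}=0$. The only change in \eqref{eq:terms} is an extra term $\Lambda\beta(\bar h-h_T)\cdot(h_s-h_T)$ on each step $T\to s$. It vanishes if $h_{s-1}=h_{T-1}$. On every step with unequal lagged stocks, the coefficient of $\Lambda$ is still positive when $\beta$ is small. So (B) holds for all large $\Lambda$. Every affine piece of the envelope is strictly monotone in the prescribed directions, and so is the envelope. \qed

\pf{Corollary~\ref{cor:axiom}}

Such an axiom would place the NP-complete problem of Theorem~\ref{thm:np}(i) in coNP. \qed

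\end{document}
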